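\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A Trace Criterion and Nearly Optimal Spring Embeddings]
{A Trace Criterion and Nearly Optimal Spring Embeddings for Arbitrary Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energy of a spring embedding of a planar graph is determined by the position of the outer cycle $\Gamma$, through the Schur complement $S_\Gamma$ of the graph Laplacian. Urschel and Zikatanov proved that $S_\Gamma$ is spectrally equivalent to the square root of the Laplacian of $\Gamma$ when the graph resembles a cylindrical grid near $\Gamma$. We determine exactly when this equivalence holds, with no assumption on degrees, face sizes, or edge weights. It is necessary and sufficient that tent-shaped boundary voltages, and the boundary currents given by their derivatives, have bounded energy. Sums of concentric tents determine both optimal constants up to a factor polylogarithmic in the condition number. For the graphs of Urschel and Zikatanov, we reduce the dependence on the aggregate size from cubic and quartic to nearly linear. We also replace their constant-factor approximation of the energy minimizing convex embedding, valid for that class, by a polynomial-time approximation scheme valid for every three-connected planar graph.
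\end{abstract}

\maketitle

\section{Introduction}

A common way to judge a drawing of a graph is by its Hall energy, the sum of the squared lengths of its edges \cite{Hall}. Laplacian eigenvectors minimize this energy under a natural normalization, but they may draw a planar graph with crossings. Tutte \cite{Tutte} showed how to avoid crossings in a three-connected planar graph: pin the outer cycle $\Gamma$ to a convex polygon, and minimize the energy over the other vertices. His theorem leaves the polygon free.

Urschel and Zikatanov \cite{UZ} asked for the normalized convex polygon of least energy. They observed that the objective is the quadratic form of a Schur complement $S_\Gamma$, and their main theorem \cite[Theorem 3.8]{UZ} compares this matrix with the Laplacian $L_\Gamma$ of the outer cycle:
\begin{equation}\label{eq:equiv}
c_1^{-1}L_\Gamma^{1/2}\preceq S_\Gamma\preceq c_2\,L_\Gamma^{1/2}.
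\end{equation}
Their hypothesis is that a neighborhood of $\Gamma$ splits into connected aggregates of at most $M$ vertices, arranged as a cylindrical grid of aspect ratio $O(c)$. They obtain $c_1=O(cM^3)$ and $c_2=O(cM^4)$, and deduce that the regular polygon is optimal within a factor $c_1c_2$.

The other discrete trace theorems known to us also start from regularity of the interior. For finite element meshes they go back to Nepomnyaschikh \cite{Nep}, and Badia, Droniou and Tushar \cite{BDT} treat regular quasi-uniform polytopal meshes. Hutchcroft \cite{Hut} identifies the harmonic Dirichlet functions of an infinite planar graph with those of its circle packing domain, assuming bounded degrees, face sizes, and weights. In another direction, Ingerman \cite{Ing} constructs particular weighted networks for which $S_\Gamma=L_\Gamma^{1/2}$.

In this work we give a necessary and sufficient condition for \eqref{eq:equiv}, valid for all weighted planar graphs. Let $A$ be the largest energy of a tent-shaped boundary voltage of height one. Let $B$ be the largest energy of a unit current that enters uniformly through an arc and leaves uniformly through an adjacent arc of the same length. Theorem \ref{thm:main} shows that the best constants in \eqref{eq:equiv} satisfy
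\[
A/9\le c_2\le CAe^{92\sqrt{AB}},\qquad B/9\le c_1\le CBe^{92\sqrt{AB}},
\]
with $C$ absolute. An example shows that the order $\sqrt{AB}$ of the exponent cannot be reduced. If sums of concentric tents are tested as well, the exponential loss becomes polylogarithmic. This gives $c_1,c_2=O(cM\log^4(cM))$ for the graphs of \cite{UZ}. It also gives \eqref{eq:equiv} for every unweighted graph with bounded inner faces, an undistorted boundary, and quadratic growth around boundary vertices.

We then return to the optimization problem, and show that it can be solved within a factor $1+\eps$ in polynomial time, for each fixed $\eps>0$ and regardless of the size of $c_1c_2$. The question from \cite{UZ} of whether the exact problem is NP-hard remains open. Unlike \cite{UZ}, we do not track all absolute constants, and our algorithm is not meant to be practical.

Section 2 describes the optimization problem and the two consequences of planarity that we need. Section 3 proves the criterion and gives applications and examples. Section 4 presents the approximation scheme. One technical verification is left to the appendix.

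\section{Spring Embeddings, the Schur Complement, and Its Dual}

\subsection{Definitions and Notation}

Throughout, $G=(V,E)$ is a finite, simple, two-connected plane graph with edge weights $\gamma_e>0$. Its outer face is bounded by a cycle $\Gamma$, which we identify with $\mathbb Z_N$. The Laplacian $L_G$ is defined by
\[
\langle L_Gu,u\rangle=|u|_G^2=\sum_{\{p,q\}\in E}\gamma_{pq}\,(u(p)-u(q))^2 .
\]
We write $d_G$ for graph distance in $G$, and $d$ for distance along $\Gamma$. For a symmetric matrix $P$, let $P[\varphi]=\langle P\varphi,\varphi\rangle$ and let $P^+$ be the pseudoinverse. The relation $P\preceq P'$ means that $P[\varphi]\le P'[\varphi]$ for all $\varphi$. The letter $C$ denotes an absolute constant, which may change from line to line.

Let $(D\varphi)(y)=\varphi(y+1)-\varphi(y)$, so that $(D^T\varphi)(y)=\varphi(y-1)-\varphi(y)$. The Laplacian of the unweighted cycle is $L_\Gamma=D^TD=DD^T$, and we put $\Lambda=L_\Gamma^{1/2}$. If $d(p,q)=r\ge1$, then
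\[
\Lambda_{pq}=\frac1N\sum_{l=0}^{N-1}2\sin\frac{\pi l}N\cos\frac{2\pi lr}N
=-\frac{\sin(\pi/N)}{N\sin\bigl(\pi(r-\frac12)/N\bigr)\sin\bigl(\pi(r+\frac12)/N\bigr)} .
\]
Thus $-\Lambda_{pq}$ is comparable to $r^{-2}$, and
\begin{equation}\label{eq:half}
C^{-1}|\varphi|_\Gamma^2\le\Lambda[\varphi]\le C|\varphi|_\Gamma^2,\qquad\text{where}\quad
|\varphi|_\Gamma^2=\sum_{p\ne q}\frac{(\varphi(p)-\varphi(q))^2}{d(p,q)^2}.
\end{equation}

\subsection{Spring Embeddings}

Let $S=S_\Gamma$ be the Schur complement of $L_G$ obtained by eliminating $V\setminus\Gamma$. By Dirichlet's principle,
\begin{equation}\label{eq:dirichlet}
S[\varphi]=\min\{|u|_G^2: u|_\Gamma=\varphi\},
\end{equation}
and the minimizer is the harmonic extension of $\varphi$. If the boundary vertices are placed at the rows $X_y$ of $X\in\mathbb R^{N\times2}$, the spring embedding therefore has energy $h_\Gamma(X)=\Tr(X^TSX)$.

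Let $\mathcal X$ be the set of $X$ with $X^T\one=0$ and $X^TX=I$ whose rows are the distinct vertices of a strictly convex polygon, in cyclic order. The problem of \cite{UZ} is
\begin{equation}\label{eq:opt}
\mathrm{OPT}=\min\{h_\Gamma(X): X\in\mathrm{cl}(\mathcal X)\}.
\end{equation}

\subsection{The Schur Complement and Its Dual}

The matrix $S$ is the Laplacian of a connected weighted graph on $\Gamma$ (see \cite[Proposition 2.1]{UZ}). Its weights are $w_{yz}=-S_{yz}\ge0$. For disjoint sets we write $w(Q,R)=\sum_{y\in Q,z\in R}w_{yz}$. Call the Laplacian of a connected weighted graph on $\mathbb Z_N$ \emph{noncrossing} if
\begin{equation}\label{eq:uncross}
w_{y_1y_3}w_{y_2y_4}\le w_{y_1y_2}w_{y_3y_4}\qquad\text{for all distinct $y_1,y_2,y_3,y_4$ in cyclic order.}
\end{equation}
Define the \emph{dual} of $S$ by $S^*=DS^+D^T$. Equivalently,
\begin{equation}\label{eq:dual}
S^*[\psi]=\max_{\varphi\text{ nonconstant}}\frac{\langle\varphi,D^T\psi\rangle^2}{S[\varphi]}.
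\end{equation}
This is the energy of the electrical flow in $G$ with boundary sources $D^T\psi$. The following facts are known; see \cite{CIM,KW}.

\begin{proposition}\label{prop:planar}
Both $S$ and $S^*$ are noncrossing Laplacians.
\end{proposition}

\begin{proof}
Curtis, Ingerman and Morrow \cite{CIM} proved that, for any network drawn in a disk with its terminals on the boundary circle, all circular minors of the matrix $(w_{yz})$ are nonnegative. The $2\times2$ case is \eqref{eq:uncross}. It remains to realize $S^*$ by such a network.

Form $G^*$ with one vertex in each inner face of $G$, and one terminal $y^*$ just outside each boundary edge $\{y,y+1\}$. Across each edge $e$ place a dual edge of weight $1/\gamma_e$. This network is connected. Let $S'$ be its Schur complement onto the terminals.

Let $u$ be the harmonic extension of $\varphi$. Transfer the current $\gamma_e\,du_e$ on each edge to the dual edge. The result sums to zero around each interior vertex of $G$, so it is the gradient of a function $v$ on $G^*$. The currents of $v$ are the differences $du_e$, which sum to zero around each face of $G$. Hence $v$ is harmonic away from the terminals. With the appropriate sign for $v$, its boundary values $\psi(y)=v(y^*)$ satisfy $D^T\psi=S\varphi$ and $S'\psi=D\varphi$. Every $\psi$ arises in this way, so $S'=DS^+D^T$.
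\end{proof}

On $\one^\perp$ the matrix $D$ is invertible and commutes with $\Lambda$, and $-D^{-1}D^T$ is a rotation of $\Gamma$ by one step. It follows that $\Lambda^*=\Lambda$, that $S^{**}$ is $S$ with its indices rotated, and that for $a>0$,
\begin{equation}\label{eq:reverse}
a^{-1}\Lambda\preceq S\quad\Longleftrightarrow\quad S^*\preceq a\Lambda .
\end{equation}

\section{Trace Theorems for Arbitrary Planar Graphs}

On the unit disk, Douglas' formula identifies the least Dirichlet integral of an extension of a boundary function with its squared $H^{1/2}$ seminorm. After the circle is reparametrized, the two remain comparable exactly when the reparametrization is quasisymmetric \cite{BA,NS}. This is a condition on pairs of adjacent arcs of equal length, and it is the model for our criterion. By \eqref{eq:half} and \eqref{eq:dirichlet}, the discrete form of the comparison is \eqref{eq:equiv}. From now on, $c_1$ and $c_2$ denote the least constants for which \eqref{eq:equiv} holds.

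A graph with arbitrary weights need not resemble any plane domain, so we work with the weights $w_{yz}$ directly. We first show that the weight joining an arc to the complement of a much larger arc decays geometrically in the number of scales between them. We then show that this decay bounds $c_2$. The bound for $c_1$ follows by duality.

\subsection{Tents and Tail Estimates}

In this subsection $S$ may be any noncrossing Laplacian.

\begin{definition}
For $x\in\Gamma$ and an integer $s\ge0$ with $2^s\le N/2$, the \emph{tent} $t_{x,s}$ is
\[
t_{x,s}(y)=\bigl(1-2^{-s}d(x,y)\bigr)_+ .
\]
A \emph{stack} is a sum $\sigma=t_{x,r}+t_{x,r+1}+\dots+t_{x,s}$, and its height is $\hgt(\sigma)=s-r+1$. With maxima over all tents $t$ and all stacks $\sigma$, let
\[
A=\max S[t],\qquad B=\max S^*[t],\qquad
\widehat A=\max\frac{S[\sigma]}{\hgt(\sigma)},\qquad \widehat B=\max\frac{S^*[\sigma]}{\hgt(\sigma)} .
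\]
\end{definition}

When the center is fixed we take it to be $0$ and write $t_s$. Then $D^Tt_s$ equals $2^{-s}$ on $(0,2^s]$, equals $-2^{-s}$ on $(-2^s,0]$, and vanishes elsewhere. To bound $A$ and $B$ for a graph, it thus suffices to exhibit one extension and one flow for each of $O(N\log N)$ tents.

\begin{lemma}\label{lem:necessary}
We have $AB\ge1$, $A\le\widehat A\le9c_2$, and $B\le\widehat B\le9c_1$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:dual} and $\langle t_0,D^Tt_0\rangle=-1$. For $r\le s$,
\[
|\langle\Lambda t_s,t_r\rangle|\le\|Dt_s\|\,\|t_r\|\le2^{(1-s)/2}\,2^{r/2}.
\]
Summing gives $\Lambda[\sigma]\le\sqrt2\sum_{l\in\mathbb Z}2^{-|l|/2}\hgt(\sigma)\le9\hgt(\sigma)$. Now use $S\preceq c_2\Lambda$ and $S^*\preceq c_1\Lambda$.
\end{proof}

For $j\ge0$ let $J(x,j)=\{y\in\Gamma: d(x,y)<2^j\}$. For $k\ge1$ define the nonincreasing sequence of tails
\[
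\tau_k=\max_{x,j}\,w\bigl(J(x,j),\,\Gamma\setminus J(x,j+k)\bigr).
\]
Only $2^{j+k}\le N/2$ contributes. In that case each of $t_{x,j+1},\dots,t_{x,j+k}$ is at least $1/2$ on $J(x,j)$ and vanishes outside $J(x,j+k)$. Testing one of them, and then their sum, gives
\begin{equation}\label{eq:tail}
\tau_k\le4A,\qquad\tau_k\le4\widehat A/k .
\end{equation}

The next lemma is the main step. Its use of the Hilbert matrix to detect a triangular pattern is borrowed from the study of triangular truncation \cite{KP}.

\begin{lemma}\label{lem:decay}
Let $K=4+\bigl\lceil\min\{e^{92\sqrt{AB}},\,93A\widehat B\}\bigr\rceil$. Then $\tau_{k+K}\le\tau_k/2$ for all $k\ge1$.
\end{lemma}

\begin{proof}
Take the center to be $0$. Fix $i\ge0$, and put $j=i+k$ and $m=j+K-1$. Let
\[
J=J(0,i),\qquad Q=[2^j,2^m),\qquad R=\Gamma\setminus J(0,m+1),\qquad Q'=-Q .
\]
We must show that $w(J,R)\le\tau_k/2$. We may assume that $2^{m+1}\le N/2$, since otherwise $R$ is empty. The four sets are then disjoint arcs in cyclic order. We claim that
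\begin{equation}\label{eq:cross}
w(Q,Q')\ge4A .
\end{equation}
Granting this, sum \eqref{eq:uncross} over $J\times Q\times R\times Q'$ to get
\[
w(J,R)\,w(Q,Q')\le w(J,Q)\,w(R,Q').
\]
Since $w(R,Q')\le\tau_1\le4A$, we obtain $w(J,R)\le w(J,Q)$. Both $Q$ and $R$ lie outside $J(0,j)$, so $2w(J,R)\le w(J,Q)+w(J,R)\le\tau_k$, as required.

Suppose that \eqref{eq:cross} fails. Let $r$ and $s$ range over the $\kappa=K-3$ integers $j+3,\dots,m$, and define
\[
\widetilde g_s=\bigl(t_s-\min\{1,2t_{j+1}\}\bigr)_+,\qquad g_s=\widetilde g_s\,\one_Q .
\]
The function $\widetilde g_s$ takes values in $[0,1]$ and is supported in $Q\cup Q'$. Truncation does not increase a Laplacian form, so $S[\widetilde g_s]^{1/2}\le3A^{1/2}$. Passing from $\widetilde g_s$ to $g_s$ can increase a difference only for a pair in $Q\times Q'$. Therefore
\[
S[g_s]\le9A+w(Q,Q')<13A .
\]
Let $P_{sr}=\langle g_s,D^Tt_r\rangle$, which is the mean of $g_s$ over $(0,2^r]$. If $r<s$, then $g_s=t_s\ge1/2$ on $[2^{j+1},2^r]$, which is at least three quarters of that interval. If $r>s$, we use $\sum_yg_s(y)\le2^{s-1}$. Hence
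\begin{equation}\label{eq:triangle}
P_{sr}\ge3/8\quad(r<s),\qquad P_{sr}\le1/4\quad(r>s).
\end{equation}

Hilbert's inequality \cite[\S8.12]{HLP} says that the matrix with entries $1/(s-r)$ and zero diagonal has norm at most $\pi$. Apply it coordinatewise to the vectors $S^{1/2}g_s$ and $(S^+)^{1/2}D^Tt_r$. Their inner products are $P_{sr}$, and their squared norms are at most $13A$ and $B$. With \eqref{eq:triangle}, this gives
\[
\frac{\kappa(\log\kappa-1)}8\le\frac18\sum_{r<s}\frac1{s-r}
\le\sum_{r\ne s}\frac{P_{sr}}{s-r}\le\pi\kappa\sqrt{13AB}.
\]
Since $8\pi\sqrt{13}<91$ and $AB\ge1$, we get $\kappa<e^{92\sqrt{AB}}$.

Next, pair $g_m$ with the stack $\sigma=t_{j+3}+\dots+t_{m-1}$ of height $\kappa-1$. By \eqref{eq:dual} and \eqref{eq:triangle},
\[
\tfrac38(\kappa-1)\le\langle g_m,D^T\sigma\rangle\le\bigl(13A\widehat B(\kappa-1)\bigr)^{1/2},
\]
so $\kappa-1<93A\widehat B$. Together, the two bounds on $\kappa$ contradict the choice of $K$.
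\end{proof}

The following lemma does not use \eqref{eq:uncross}. It is a two-point relative of the one-box conditions for Carleson measures on the Dirichlet space \cite{EKMR}.

\begin{lemma}\label{lem:box}
We have
\[
c_2\le C\Bigl(\sqrt A+\sum_{i\ge0}\sqrt{2^i\tau_{2^i}}\Bigr)^2 .
\]
\end{lemma}

\begin{proof}
For $k\ge0$ put
\[
\omega_k=\max_{x,j}\sum_{y\in J(x,j)}\ \sum_{z:\,d(y,z)\ge2^{j+k}}w_{yz}.
\]
The triangle inequality gives $\omega_{k+1}\le\tau_k$ for $k\ge1$. Also $\omega_0\le20A$. Indeed, if $j\le2$, then $J(x,j)$ has at most seven points, each of weighted degree $S[t_{y,0}]\le A$. If $j\ge3$, then $J(x,j)$ is covered by five arcs $J(x',j-2)$, each contributing at most $\tau_1\le4A$.

Fix $\varphi$. For $2^j\le N/2$, let $\varphi_j(y)$ be the mean of $\varphi$ over $J(y,j)$, so that $\varphi_0=\varphi$. Let
\[
\Omega_j(y)=4^{-j}\sum_{p,q\in J(y,j+2)}(\varphi(p)-\varphi(q))^2,
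\]
and define $\Omega'_j(y)$ in the same way with $J(y,j+3)$. If $x\in J(y,j)$, then $\Omega_j(y)\le\Omega_j'(x)$. Since $|J(y,j)|\ge2^j$, it follows that
\begin{equation}\label{eq:average}
\Omega_j(y)\le2^{-j}\sum_{x\in J(y,j)}\Omega'_j(x).
\end{equation}
A pair $(p,q)$ occurs in $\Omega'_j(x)$ for at most $2^{j+4}$ values of $x$, and only if $2^{j+4}>d(p,q)$. Summing a geometric series and using \eqref{eq:half},
\begin{equation}\label{eq:square}
\sum_j2^{-j}\sum_x\Omega'_j(x)\le C\Lambda[\varphi].
\end{equation}

For $y\ne z$, define $m=m(y,z)$ by $2^m\le d(y,z)<2^{m+1}$, and let $F(y,z)=\sum_{j=0}^m\Omega_j(y)^{1/2}$. By Jensen's inequality, the means of $\varphi$ over two subsets of $J(y,j+2)$, each with at least $2^j$ points, differ by at most $\Omega_j(y)^{1/2}$. Applying this along the chain
\[
\varphi_0(y),\ \dots,\ \varphi_m(y),\ \varphi_m(z),\ \dots,\ \varphi_0(z)
\]
gives $|\varphi(y)-\varphi(z)|\le F(y,z)+F(z,y)$. Thus $S[\varphi]\le2\sum_{y\ne z}w_{yz}F(y,z)^2$.

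Let $\mathcal I$ be a finite interval of nonnegative integers with least element $k$, and let $F_{\mathcal I}$ be the part of $F$ with $m-j\in\mathcal I$. By Cauchy--Schwarz, \eqref{eq:average}, and \eqref{eq:square},
\[
\sum_{y\ne z}w_{yz}F_{\mathcal I}(y,z)^2
\le|\mathcal I|\sum_j\sum_y\Omega_j(y)\sum_{z:\,d(y,z)\ge2^{j+k}}w_{yz}
\le C|\mathcal I|\,\omega_k\,\Lambda[\varphi].
\]
Partition the nonnegative integers into $\{0,1\}$ and the intervals $(2^i,2^{i+1}]$, $i\ge0$. The corresponding values of $|\mathcal I|\omega_k$ are at most $40A$ and $2^i\tau_{2^i}$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{A Criterion for Spectral Equivalence of $S_\Gamma$ and $L_\Gamma^{1/2}$}

The three lemmas yield our main result.

\begin{theorem}\label{thm:main}
For every two-connected plane graph with positive edge weights, the optimal constants in \eqref{eq:equiv} satisfy
\begin{align}
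A/9&\le c_2\le CA\,e^{92\sqrt{AB}}, & B/9&\le c_1\le CB\,e^{92\sqrt{AB}},\label{eq:main1}\\
\widehat A/9&\le c_2\le C\widehat A\log^2(2\widehat A\widehat B), &
\widehat B/9&\le c_1\le C\widehat B\log^2(2\widehat A\widehat B).\label{eq:main2}
\end{align}
In particular, for any family of such graphs the following are equivalent:
\begin{enumerate}
\item $S_\Gamma$ and $L_\Gamma^{1/2}$ are spectrally equivalent, uniformly over the family;
\item $\min_{u|_\Gamma=\varphi}|u|_G$ is comparable to $|\varphi|_\Gamma$, uniformly over $\varphi$ and the family;
\item $A$ and $B$ are bounded over the family.
\end{enumerate}
\end{theorem}

\begin{proof}
The lower bounds are Lemma \ref{lem:necessary}. By Lemma \ref{lem:decay}, $\tau_k\le2^{1-\lfloor k/K\rfloor}\tau_K$ for $k\ge K$, and so
\[
\sum_{i\ge0}\sqrt{2^i\tau_{2^i}}\le\sum_{2^i\le K}\sqrt{2^i\tau_{2^i}}+C\sqrt{K\tau_K}.
\]
The first bound in \eqref{eq:tail} makes the right side at most $C\sqrt{AK}$. The second makes it at most $C\widehat A^{1/2}\log K$. Lemma \ref{lem:box} and the definition of $K$ now give both upper bounds for $c_2$.

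By Proposition \ref{prop:planar}, the same argument applies to $S^*$. Since $S^{**}$ is a rotation of $S$, this exchanges $A$ with $B$ and $\widehat A$ with $\widehat B$. By \eqref{eq:reverse}, it replaces $c_2$ by $c_1$. The last assertion follows from \eqref{eq:main1}, \eqref{eq:half}, and \eqref{eq:dirichlet}.
\end{proof}

\subsection{Trace Theorems for Two Classes of Graphs}

For the rest of this section all edge weights are one. When the faces are small, the test on currents is redundant. The reason is a discrete form of the fact that energy dominates area. A related degree-free duality, for extremal length, appears in \cite{LZ}.

\begin{lemma}\label{lem:faces}
If every inner face has at most $f$ edges, then $S^*\preceq f^2S$. Hence $B\le f^2A$, $\widehat B\le f^2\widehat A$, and $c_1\le f^2c_2$.
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the harmonic extensions of $\varphi$ and $\psi$. Orient every inner face $F$ in the same sense as $\Gamma$. Interior edges cancel, so for any constants $v_F$,
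\[
\langle D\varphi,\psi\rangle+\tfrac12\langle D\varphi,D\psi\rangle
=\sum_F\sum_{(p,q)\in\partial F}\Bigl(\frac{v(p)+v(q)}2-v_F\Bigr)(u(q)-u(p)).
\]
Let $v_F$ be the midpoint of the range of $v$ on $\partial F$. The first factor is then at most $\frac14\sum_{e\in\partial F}|dv_e|$ in absolute value. Each edge lies on at most two faces, so Cauchy--Schwarz bounds the right side by $\frac f2|u|_G|v|_G$ in absolute value. Also $|\langle D\varphi,D\psi\rangle|\le|u|_G|v|_G$. Thus $\langle\varphi,D^T\psi\rangle^2\le f^2S[\varphi]S[\psi]$, and we conclude by \eqref{eq:dual} and \eqref{eq:reverse}.
\end{proof}

For triangulated disks, then, spectral equivalence holds if and only if tents have extensions of bounded energy. Such extensions can often be found by counting edges.

\begin{corollary}\label{cor:growth}
Suppose that
\begin{enumerate}
\item every inner face has at most $f$ edges;
\item $d(x,y)\le\beta\,d_G(x,y)$ for all $x,y\in\Gamma$;
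\item for all $x\in\Gamma$ and $r\ge1$, at most $\nu r^2$ edges have an endpoint $p$ with $d_G(x,p)<r$.
\end{enumerate}
Then $c_2\le C\nu\beta^2\log^2(f\nu\beta)$ and $c_1\le f^2c_2$.
\end{corollary}

\begin{proof}
By (2), the function
\[
u_s(p)=\max_{y\in\Gamma}\bigl(t_{x,s}(y)-\beta2^{-s}d_G(y,p)\bigr)_+
\]
extends $t_{x,s}$. It changes by at most $\beta2^{-s}$ along an edge and, since $\beta\ge1$, it vanishes when $d_G(x,p)\ge2^s$. Extend a stack $\sigma$ by the corresponding sum $u=\sum_su_s$. Assign to each edge on which $u$ changes the least index $s$ of the stack for which the edge has an endpoint at distance less than $2^s$ from $x$. At most $\nu4^s$ edges receive the index $s$, and $u$ changes by at most $2\beta2^{-s}$ on each of them. Hence $\widehat A\le4\nu\beta^2$. Apply Lemma \ref{lem:faces} and \eqref{eq:main2}.
\end{proof}

These hypotheses allow a vertex at distance $r$ from $\Gamma$ to have degree of order $r^2$. They also cover the geometric example of \cite[Theorem 3.9]{UZ}, which assumes bounded faces and a drawing with comparable edge lengths, no small angles, and a convex boundary of bounded eccentricity. There (2) holds because boundary arcs are comparable to their chords, and (3) holds by comparing areas.

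We next consider the full class of \cite{UZ}. Let $\ell\ge2$ and $4\ell<k<2c\ell$, with $c\in\mathbb N$. An \emph{$M$-aggregation} is a partition of $V$ into a set $a_*$ and connected sets $a_{i,j}$, $i\in\mathbb Z_k$, $1\le j\le\ell$, with $|a_{i,j}|\le M$, such that:
\begin{itemize}
\item $\Gamma$ lies in $\bigcup_ia_{i,1}$ and meets every $a_{i,1}$;
\item every edge leaving $a_*$ ends in $\bigcup_ia_{i,\ell}$;
\item aggregates whose indices are adjacent in the cylinder grid $C_k\square P_\ell$ are joined by an edge;
\item aggregates joined by an edge have indices differing by at most one in each coordinate.
\end{itemize}
In the appendix (Lemma \ref{lem:agg}) we show that such a graph has $\widehat A,\widehat B\le CcM\log^2(2M)$. Then \eqref{eq:main2} gives the following, in place of the bounds $O(cM^3)$ and $O(cM^4)$.

\begin{corollary}\label{cor:agg}
If $G$ has an $M$-aggregation, then $c_1,c_2\le CcM\log^4(cM)$.
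\end{corollary}

\subsection{Illustrative Examples}

Let $N=2^k$ with $k\ge8$. Let $W_k$ have the vertices $(y,s)$ with $0\le s\le k$ and $y\in2^s\mathbb Z\cap[0,N]$. Join $(y,s)$ to $(y+2^s,s)$ and to $(y,s+1)$ whenever these are vertices. This is a rectangle tiled by pentagons.

Given a tent $t=t_{x,r}$ on $\mathbb Z_N$, set $u(y,s)=t(y)$ for $s\le r$ and $u(y,s)=0$ for $s>r$. Row $s\le r$ has energy at most $2^{1+s-r}$, and $u$ changes on at most two vertical edges. So $u$ has energy at most $6$.

First delete the top two rows of $W_k$, identify $(0,s)$ with $(N,s)$, and let $\Gamma$ be the bottom row. Then $A\le6$, and $B\le150$ by Lemma \ref{lem:faces}, so \eqref{eq:equiv} holds with absolute constants. This graph has fewer than $2N$ vertices, while an $M$-aggregation requires at least $N^2/(2cM^2)$. The hypothesis of \cite{UZ} is therefore not necessary.

The same graph shows that Theorem \ref{thm:main} depends on $\Gamma$ bounding a face. Adding an edge from $0$ to $N/2$ increases $A$ by at most one and does not increase $B$. But the stack $t_{0,0}+\dots+t_{0,k-1}$ now has energy at least $k^2$, which forces $c_2\ge k/9$.

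Closing up $W_k$ differently shows that the exponential in \eqref{eq:main1} is needed.

\begin{proposition}\label{prop:sharp}
For each $k\ge8$ there is an unweighted plane graph with $A,B\le C\log k$ and $c_2\ge k/C$. Consequently, $e^{92\sqrt{AB}}$ cannot be replaced by $e^{o(\sqrt{AB})}$ in \eqref{eq:main1}.
\end{proposition}

\begin{proof}
Take a square grid with vertices $[i,j]$, $0\le i,j\le k$. Glue two of its sides to $W_k$ by identifying $[s,0]$ with $(0,s)$ and $[0,s]$ with $(N,s)$, along with the corresponding edges. The result is an annulus. One of its boundary cycles is the bottom row $\Gamma$. Join every vertex of the other to one new vertex. All inner faces have at most five edges, so $B\le25A$.

For a tent $t=t_{x,r}$, extend the function $u$ above by
\[
u[i,j]=t(0)\,\frac p{p+q},\qquad p=r+1-\max\{i,j\},\quad q=\min\{i,j\},\qquad 0\le i,j\le r,
\]
and by zero at all remaining vertices. The definitions agree on the glued sides. At most $2b$ of the displayed vertices have $p+q=b$, and $u$ changes by at most $1/b$ on each grid edge at such a vertex. Hence $A\le6+8\sum_{b\le k}1/b\le C\log k$.

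Now let $\sigma=t_{0,0}+\dots+t_{0,k-1}$, so that $k-2-i\le\sigma(2^i)\le k-1-i$ for $0\le i<k$. For $0\le i\le k/4$, put $i'=k-1-i$ and consider the path made of straight segments
\[
(2^i,0)\to(2^i,i)\to[i,0]\to[i,k-i]\to[i',k-i]\to[i',0]\to(2^{i'},i')\to(2^{i'},0).
\]
These paths are edge-disjoint and have length at most $4k$. The values of $\sigma$ at the ends of each differ by at least $k-2-2i\ge k/4$. Every extension of $\sigma$ therefore has energy at least $(k/4)(k/4)^2/(4k)=k^2/256$. Thus $9c_2\ge\widehat A\ge k/256$.
\end{proof}

\section{Nearly Energy Minimizing Embeddings}

The regular polygon solves \eqref{eq:opt} within a factor $c_1c_2$ \cite[Section 4.1]{UZ}, so Theorem \ref{thm:main} extends that guarantee to all graphs with bounded $A$ and $B$. In this section we obtain the factor $1+\eps$ for every graph. Both the shape constraint and the normalization in \eqref{eq:opt} are nonconvex. We replace each by a choice among polynomially many systems of linear constraints.

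\subsection{Theoretical Guarantees}

Call $Z\in\mathbb R^{N\times2}$ \emph{weakly convex} if its rows are not collinear and lie in cyclic order, with repetitions allowed, on the boundary of a convex polygon. Let $\widetilde Z$ be $Z$ with its column means removed, and let $\mathcal N(Z)=\widetilde Z(\widetilde Z^T\widetilde Z)^{-1/2}$.

A weakly convex $Z$ is a limit of strictly convex polygons: separate coincident points along the boundary, and then move all points radially onto a nearby strictly convex curve. Since $\mathcal N$ is continuous and acts on the rows by an invertible affine map,
\begin{equation}\label{eq:normalize}
\mathcal N(Z)\in\mathrm{cl}(\mathcal X),\qquad
h_\Gamma(\mathcal N(Z))=\Tr\bigl(Z^TSZ\,(\widetilde Z^T\widetilde Z)^{-1}\bigr)
\le\frac{h_\Gamma(Z)}{s_{\min}(\widetilde Z)^2}.
\end{equation}
Here $s_{\min}$ is the least singular value. Fix $\eta\le1/100$ with $1/\eta$ a positive integer. We first show that polygons with a bounded number of sides suffice.

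\begin{lemma}\label{lem:polygon}
Let $X\in\mathcal X$ and $\delta=\eta/(2N^2)$. There are a convex polygon $P$ with at most $14/\eta$ vertices, all in $\delta\mathbb Z^2\cap[-1,1]^2$, and a matrix $X'$ whose rows lie in cyclic order on $\partial P$, such that
\[
h_\Gamma(X')\le h_\Gamma(X),\qquad\|X'-X\|_F\le4\eta .
\]
\end{lemma}

\begin{proof}
Cut the polygon $X$ into at most $\lceil2\pi/\eta\rceil$ chains, in each of which the edge directions differ by at most $\eta$. Cut each chain again at its vertex nearest the origin. There are at most $14/\eta$ cut points. Each $X_y$ lies on a piece with endpoints $X_a,X_b$, where $\|X_a\|\le\|X_y\|$. The vectors $X_y-X_a$ and $X_b-X_y$ lie in a cone of angle $\eta$. Hence the distance from $X_y$ to the segment $[X_a,X_b]$ is at most $\eta\|X_y-X_a\|\le2\eta\|X_y\|$.

Let $\mathcal K$ be the convex hull of the rows of $X$. It lies in the unit disk, because $XX^T$ is a projection. For a unit vector $v$, the unit vector $Xv$ has sum zero, so its positive entries sum to at least $1/2$ and its largest entry is at least $1/(2N)$. Thus $\mathcal K$ contains the disk of radius $1/(2N)$ about the origin. By convexity it contains the disk of radius $\delta$ about $(1-\eta/N)X_a$, for each cut point $X_a$. Choose a point of $\delta\mathbb Z^2$ in the interior of each of these disks, and let $P$ be their convex hull. Then $P$ lies in the interior of $\mathcal K$, and each cut point is within $2\eta/N$ of $P$.

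Let $X'_y$ be the point of $P$ nearest to $X_y$. Then $\|X'_y-X_y\|\le2\eta\|X_y\|+2\eta/N$, so
\[
\|X'-X\|_F\le2\sqrt2\,\eta+2\eta/\sqrt N\le4\eta .
\]
In particular, $X'$ has rank two after centering, and $P$ has nonempty interior. Projection onto a convex set does not increase distances, and $h_\Gamma(X)=\sum_{\{y,z\}}w_{yz}\|X_y-X_z\|^2$ with $w_{yz}\ge0$. So $h_\Gamma(X')\le h_\Gamma(X)$. Finally, the outward normal rays of $P$ partition its exterior in cyclic order, and each meets $\partial\mathcal K$ once. The projection sends each ray to its base point, so it preserves cyclic order.
\end{proof}

Next we construct a small net for $\mathcal X$, using the geometric blocks that Birg\'e \cite{Bir} introduced for monotone densities.

\begin{lemma}\label{lem:net}
In time $N^{O(\eta^{-2})}$ one can list a set $\mathcal Y$ of rational $N\times2$ matrices with zero column sums such that every $X\in\mathcal X$ has $\|X-Y\|_F\le5\eta$ for some $Y\in\mathcal Y$.
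\end{lemma}

\begin{proof}
Let $\xi$ be a column of $X$. By convexity, $\Gamma$ splits into at most four arcs on each of which $\xi$ has one sign and $|\xi|$ is monotone. On one such arc, list the absolute values as $a_1\ge a_2\ge\cdots$, followed by zeros. Divide the indices of the arc into consecutive blocks, where the block starting at $i$ has $\lceil\eta^2i\rceil$ elements and the last block may be shorter. There are $p=O(\eta^{-2}\log N)$ blocks.

Replace all entries in a block $[i,i']$ by $a_{i'}$. The squared error in this block is at most
\[
(i'-i)(a_i^2-a_{i'}^2)\le\eta^2\sum_{l=i}^{i'-1}l\,(a_l^2-a_{l+1}^2).
\]
Summation by parts bounds the total by $\eta^2\sum_la_l^2$, so $\xi$ moves by at most $\eta$. Now replace absolute values below $\eta/N$ by zero, and round the others down to powers of $1-\eta$. This moves the vector by at most $2\eta$ more, and leaves $p'=O(\eta^{-1}\log(N/\eta))$ possible values.

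There are at most $2^{p+p'}=N^{O(\eta^{-2})}$ monotone sequences of $p$ terms with these values. List all choices of arcs, signs, directions, and sequences for both columns. One choice is within $3\sqrt2\,\eta\le5\eta$ of $X$. Removing the column means does not increase this distance.
\end{proof}

\subsection{The Algorithm}

Enumerate all triples consisting of
\begin{enumerate}
\item an oriented convex polygon $P$ with at most $14/\eta$ vertices, all in $\delta\mathbb Z^2\cap[-1,1]^2$;
\item a partition of $\Gamma$ into consecutive, possibly empty, arcs, one for each successive side of $P$;
\item a matrix $Y\in\mathcal Y$.
\end{enumerate}
For each triple, minimize $h_\Gamma(Z)$ subject to the following linear constraints: the rows of each arc lie in order on the corresponding side of $P$, and every entry of $Y^TZ-I$ has absolute value at most $10\eta$. Among the minimizers of the feasible programs, return the one with least $h_\Gamma(\mathcal N(Z))$.

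\begin{theorem}\label{thm:ptas}
Let $G$ have rational weights, let $0<\eps\le1$, and take $\eta=1/\lceil100/\eps\rceil$. The algorithm returns a rational weakly convex $Z$ such that $\mathcal N(Z)\in\mathrm{cl}(\mathcal X)$ and
\[
h_\Gamma(\mathcal N(Z))\le(1+\eps)\,\mathrm{OPT}.
\]
Its running time is $N^{O(\eps^{-2})}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
There are $(N/\eta)^{O(1/\eta)}N^{O(\eta^{-2})}=N^{O(\eps^{-2})}$ triples. Each gives a convex quadratic program with rational data, which can be solved exactly in polynomial time \cite{KTK}. The values being compared are rational, by \eqref{eq:normalize}.

Every feasible $Z$ satisfies $Y^T\widetilde Z=Y^TZ$ and $s_{\min}(Y^TZ)\ge1-20\eta$. So $\widetilde Z$ has rank two, $Z$ is weakly convex, and \eqref{eq:normalize} applies.

Fix $X\in\mathcal X$, and take $P$, $X'$, and $Y$ from Lemmas \ref{lem:polygon} and \ref{lem:net}. In the operator norm,
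\[
\|Y^TX'-I\|\le\|(Y-X)^TX'\|+\|X^T(X'-X)\|\le5\eta(1+4\eta)+4\eta\le10\eta .
\]
Hence $X'$ is feasible for one of the programs, and the minimizer $Z$ of that program has $h_\Gamma(Z)\le h_\Gamma(X')\le h_\Gamma(X)$. Since $\|Y\|\le1+5\eta$, we have $s_{\min}(\widetilde Z)\ge(1-20\eta)/(1+5\eta)$. Therefore
\[
h_\Gamma(\mathcal N(Z))\le\Bigl(\frac{1+5\eta}{1-20\eta}\Bigr)^2h_\Gamma(X)\le(1+100\eta)\,h_\Gamma(X).
\]
Taking the infimum over $X\in\mathcal X$ completes the proof.
\end{proof}

An arbitrarily small perturbation makes the output strictly convex. If $G$ is three-connected, Tutte's theorem then gives a planar drawing.

\appendix

\section{The Test Constants of an Aggregation}

Let $\Lambda_k$ be the square root of the Laplacian of the $k$-cycle. For a function $U$ on $C_k\square P_\ell$, with $\ell\ge2$ and $4\ell<k<2c\ell$, let $|U|^2$ be its energy. We use the trace theorem for this grid \cite[Lemmas 3.1 and 3.2]{UZ}. In view of \eqref{eq:half}, it says the following.
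\begin{itemize}
\item[(a)] Every $U$ satisfies $\Lambda_k[U(\cdot,1)]\le Cc\,|U|^2$.
\item[(b)] Every $\psi$ on $\mathbb Z_k$ equals $U(\cdot,1)$ for some $U$ with $U(\cdot,\ell)$ constant and $|U|^2\le Cc\,\Lambda_k[\psi]$.
\end{itemize}

\begin{lemma}\label{lem:agg}
If an unweighted plane graph has an $M$-aggregation, then $\widehat A,\widehat B\le CcM\log^2(2M)$.
\end{lemma}

\begin{proof}
The sets $a_{i,1}$ and $\bigcup_{i'\ne i}a_{i',1}$ are disjoint and connected, so by planarity $\Gamma_i=\Gamma\cap a_{i,1}$ is an arc. Consecutive arcs have consecutive indices. After reversing the indices if necessary, we may write $\Gamma_i=(y_{i-1},y_i]$. For a function $\sigma$ on $\Gamma$, put
\[
\bar\sigma(i)=\sigma(y_i),\qquad v_i(\sigma)=\sum_{y\in\Gamma_i}|(D^T\sigma)(y)| .
\]
We first prove that
\begin{equation}\label{eq:coarse}
\max\{S[\sigma],S^*[\sigma]\}\le CM\bigl(c\,\Lambda_k[\bar\sigma]+\|v(\sigma)\|^2\bigr).
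\end{equation}

For $S$, extend $\bar\sigma$ to $U$ by (b). Let $u$ equal $\sigma$ on $\Gamma$, equal $U(i,j)$ on $a_{i,j}\setminus\Gamma$, and equal the constant $U(\cdot,\ell)$ on $a_*$. Edges meeting $a_*$ contribute no energy. On $a_{i,1}$ we have $|u-U(i,1)|\le v_i(\sigma)$. Any two aggregates span at most $6M$ edges, by planarity, and a diagonal difference of $U$ is a sum of two grid differences. Hence $|u|_G^2\le CM(|U|^2+\|v(\sigma)\|^2)$, as required.

For $S^*$, let $u$ be the harmonic extension of an arbitrary $\varphi$. Let $U(i,j)$ be any value of $u$ on $a_{i,j}$, and let $o_{i,j}$ be the oscillation of $u$ there. By connectedness, $o_{i,j}^2$ is at most $M$ times the energy inside $a_{i,j}$. Aggregates that are neighbors in the grid are joined by an edge, so
\[
|U|^2+\sum_{i,j}o_{i,j}^2\le CM\,S[\varphi].
\]
Summing over each $\Gamma_i$ and using $\Lambda_k^*=\Lambda_k$,
\begin{align*}
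|\langle\varphi,D^T\sigma\rangle|
&\le|\langle U(\cdot,1),D^T\bar\sigma\rangle|+\sum_io_{i,1}v_i(\sigma)\\
&\le\Lambda_k[U(\cdot,1)]^{1/2}\Lambda_k[\bar\sigma]^{1/2}+\Bigl(\sum_io_{i,1}^2\Bigr)^{1/2}\|v(\sigma)\| .
\end{align*}
Now (a) and \eqref{eq:dual} complete the proof of \eqref{eq:coarse}.

It remains to estimate the right side of \eqref{eq:coarse} for a stack $\sigma=\sum_st_s$. We have $\|v(t_s)\|_1=2$ and $\|v(t_s)\|_\infty\le M2^{-s}$. So $\|v(t_s)\|^2\le\min\{4,2M2^{-s}\}$, and the triangle inequality gives $\|v(\sigma)\|\le C\log(2M)$.

For $j\ge0$, let $\Pi_j$ be the spectral projection of $\Lambda_k$ for the interval $(2^{-j},2^{1-j}]$. It involves at most $k2^{-j}$ Fourier modes. Since $|(D^T\bar t_s)(i)|\le v_i(t_s)$, each normalized Fourier coefficient of $D^T\bar t_s$ has modulus at most $2/\sqrt k$, and $\|D^T\bar t_s\|^2\le2M2^{-s}$. Therefore
\[
\Lambda_k[\Pi_j\bar t_s]\le2^j\|\Pi_jD^T\bar t_s\|^2\le\min\{4,\,2M2^{j-s}\}.
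\]
Also $\Lambda_k[\Pi_j\bar t_s]\le2^{1-j}\|\bar t_s\|^2\le2^{1+s-j}$. Thus $\Lambda_k[\Pi_j\bar t_s]^{1/2}\le b_{s-j}$, where
\[
b_l=2\min\{2^l,1,M2^{-l}\}^{1/2},\qquad\sum_{l\in\mathbb Z}b_l\le C\log(2M).
\]
By orthogonality and Young's convolution inequality, with $s$ ranging over the stack,
\[
\Lambda_k[\bar\sigma]\le\sum_j\Bigl(\sum_sb_{s-j}\Bigr)^2\le C\hgt(\sigma)\log^2(2M).
\]
Substituting both estimates into \eqref{eq:coarse} proves the lemma.
\end{proof}

\end{document}
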